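# The polygon model for 2+1D gravity: off-shell closure of the constraints, gauge orbits and quantization

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the constraints of 't Hooft's polygon model for vacuum universes of genus $g\ge2$. Eldering calculated their Poisson brackets and found that they vanish on shell but do not form a Lie algebra. We give an explicit redefinition that turns them into a true Lie algebra, with one Poincaré algebra per polygon, and also an abelian version. The closure holds off shell, for every tessellation, on an open set containing the entire constraint surface. We prove that such a redefinition cannot be local.

We then determine the gauge orbits, including the action on the edge lengths. All convex tessellations of a given space-time turn out to be connected to each other, and to a one-polygon tessellation, by gauge transformations and transitions. Finally, we represent the constraints on a Hilbert space without anomaly and solve them.

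## 1 Introduction

In the polygon model [1, 2], a spatial slice of a flat 2+1-dimensional space-time is glued together from Euclidean polygons. Each edge carries a length and a conjugate boost. Each polygon carries an angular constraint $C_\theta$ and a complex closure constraint $C_z$. We ask whether these constraints can be made into a Lie algebra, which transformations they generate, and whether they can be quantized.

### 1.1 The constraints

The brackets were first studied by Welling [3]. Eldering [4] corrected them and extended them to arbitrary tessellations. They are non-linear in the constraints, couple neighbouring polygons and depend on how the sides are numbered. He identified this structure, the transitions and the triangle inequalities as obstacles to quantization.

't Hooft [2] proposed that $C_z$ generates Lorentz transformations of a polygon. The action of such transformations on the boosts is described in [4, 5], but the comparison for the lengths was left open in [2] and [4]. Eldering also asked whether different tessellations of one universe are gauge equivalent. Kádár and Loll [5] conjectured that every universe has a one-polygon tessellation (OPT).

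Our main result is the Lie algebra of section 4.4. The question about the lengths is settled in section 4.5, and the other two in section 5, where gauge equivalence is proved for convex tessellations.

### 1.2 Other formulations

Covariant lattice theories have a Poincaré-type constraint algebra, but on a larger phase space of vectors and holonomies [6, 7, 8]. Their hypersurface deformation algebra, found by Bonzom and Dittrich [8], has structure functions. It is also known that regular first class constraints can be made abelian near any one point [9]. In contrast, we stay on 't Hooft's own phase space and obtain one closed formula, valid along the whole constraint surface.

We borrow two ideas. One is Fricke's parametrization of Teichmüller space, in which one handle is solved for in terms of the others [10, §2.5]; we extend it off shell. The other, from the Chern–Simons formulation, is to decouple punctures and to fix a frame by means of holonomies [11, 12].

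## 2 Notation and conventions

Minkowski space has the product $\langle\cdot,\cdot\rangle$ of signature $(-,+,+)$ and basis $\mathbf e_0,\mathbf e_1,\mathbf e_2$. We write $\mathbb H^2$ for the future unit hyperboloid and $G=SO^+(2,1)\cong PSL(2,\mathbb R)$.

The cross product is defined by $\langle\xi\times\zeta,X\rangle=\det(\xi,\zeta,X)$, and we put $\hat\xi X=\xi\times X$. This identifies vectors with the Lie algebra of $G$:
$$\Lambda\hat\xi\Lambda^{-1}=\widehat{\Lambda\xi},\qquad[\hat\xi,\hat\zeta]=\widehat{\xi\times\zeta}.$$
The basic rotation and boost are $R(\phi)=\exp(\phi\,\hat{\mathbf e}_0)$ and $L(x)=\exp(x\,\hat{\mathbf e}_2)$. For $p\in\mathbb H^2$, the map $\hat p$ rotates the plane $p^\perp$ by $\pi/2$.

Space is a closed oriented surface $\Sigma$ of genus $g\ge2$. A tessellation is a trivalent graph $\Gamma$ that cuts $\Sigma$ into $F$ polygons, labelled $A,B,\dots$. It has $6g-6+3F$ edges. A polygon may share any number of edges with itself or with another polygon.

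A *side* is an edge regarded as part of the counterclockwise boundary of a polygon, so each edge has two sides. For a side $s$, the next side of the same polygon is $s^+$, and the other side of the same edge is $\bar s$.

### A note on signs

In [4] the brackets are $\{l_e,\eta_{e'}\}=\frac12\delta_{ee'}$, and contracting edges have $\eta_e>0$. We use
$$x_e=-2\eta_e,\qquad\{x_e,l_{e'}\}=\delta_{ee'},\qquad\vartheta=\sum_el_e\,dx_e .$$
Thus the boosts are positions, the lengths are momenta, and expanding edges have $x_e>0$. A function $C$ generates the flow $\dot f=\{f,C\}$.

## 3 The polygon model

### 3.1 Vertex relations and constraints

Fix $\Gamma$ and any choice of signs for the boosts. Let $Q$ be the set of boosts with these signs whose absolute values obey strict triangle inequalities at every vertex. The phase space is $T^*Q$. Until section 5 the lengths may be arbitrary real numbers.

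At a vertex with edges $a,b,c$, let $\alpha_a$ be the angle opposite to $a$. The angles are analytic functions on $Q$, given in appendix A, and satisfy
$$R(-\alpha_a)L(x_c)\,R(-\alpha_b)L(x_a)\,R(-\alpha_c)L(x_b)=1.\tag{3.1}$$
Number the sides of polygon $A$ from $1$ to $N$, with $\alpha_j$ the angle preceding side $j$, and put $\theta_j=\sum_{i=1}^j(\pi-\alpha_i)$. The constraints are
$$\epsilon_A\equiv C^A_\theta=\theta_N-2\pi,\qquad C^A_z=\sum_{j=1}^Nl_je^{i\theta_j}.\tag{3.2}$$
Their common zero set is the constraint surface $\mathcal C$.

### 3.2 Holonomies

Let $\Sigma^\circ$ be $\Sigma$ with one point removed from each polygon. Choose standard generators of $\pi_1(\Sigma^\circ)$, with
$$\prod_{i=1}^g[a_i,b_i]\,\prod_Ac_A=1,\tag{3.3}$$
where $c_A$ runs counterclockwise around the puncture in $A$.

In the universal cover of $\Sigma^\circ$ the graph lifts to a tree. To each lifted side we assign a frame $\Lambda_s\in G$ by the rules
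$$\Lambda_{s^+}=\Lambda_sR(\pi-\alpha),\qquad\Lambda_{\bar s}=\Lambda_sL(x_s)R(\pi),\tag{3.4}$$
where $\alpha$ is the angle between $s$ and $s^+$. The columns $(n_s,\nu_s,t_s)$ of $\Lambda_s$ are the normal of the polygon, the outward normal of the side and its tangent. In particular,
$$n_{\bar s}=n_s\cosh x_s+\nu_s\sinh x_s,\qquad t_{\bar s}=-t_s .$$

On a tree there are only two consistency conditions, from crossing an edge twice and from circling a vertex. They are $(L(x)R(\pi))^2=1$ and (3.1). So the frames exist off shell, and they are unique up to one overall Lorentz transformation.

We place the vertices in Minkowski space by $X_{\mathrm{end}(s)}-X_{\mathrm{start}(s)}=l_st_s$. A deck transformation $\gamma$ then acts as
$$\Lambda_{\gamma s}=\rho(\gamma)\Lambda_s,\qquad X_{\gamma v}=\rho(\gamma)X_v+\tau(\gamma).$$
This defines the Lorentz holonomy $\rho$ and the translation cocycle $\tau$.

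The element $c_A$ preserves one lift of polygon $A$, with sides $s_j$, $j\in\mathbb Z$, and $c_As_j=s_{j+N}$. We call $s_1,\dots,s_N$ its *chosen sides*. Let $p_A\in\mathbb H^2$ be its normal and $X_A$ the end point of $s_N$. From (3.4),
$$h_A\equiv\rho(c_A)=\exp(\epsilon_A\hat p_A),\qquad
\mathbf C_A\equiv\sum_{j=1}^Nl_jt_{s_j}=\operatorname{Re}C_z^A\;t_{s_0}-\operatorname{Im}C^A_z\;\nu_{s_0}.\tag{3.5}$$

An edge $e$ has two chosen sides $s$ and $s'$, say in polygons $A$ and $B$. There is a unique $w_e\in\pi_1(\Sigma^\circ)$ with $\bar s=w_es'$, and it is read off from the graph. We write $t_e=t_s$ and have
$$\cosh x_e=-\langle p_A,\rho(w_e)p_B\rangle.\tag{3.6}$$

### 3.3 Coordinates on the space of boosts

Let $U\subset Q$ be the open set where $\rho(a_g)$ and $\rho(b_g)$ are hyperbolic with crossing axes. In appendix A we show that $\rho$ is Fuchsian whenever all $\epsilon_A$ vanish. Hence $U$ contains every solution of the angular constraints, and $\mathcal C\subset T^*U$.

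On $U$ we fix the overall Lorentz transformation by demanding
$$\rho(b_g)=\pm\begin{pmatrix}\lambda&0\\0&\lambda^{-1}\end{pmatrix},\qquad
\rho(a_g)=\pm\begin{pmatrix}\mu&\kappa\\\kappa&(1+\kappa^2)/\mu\end{pmatrix},$$
with $\lambda>1$, $\mu>0$ and $\kappa\ne0$. This can be done in exactly one way. After $\rho(b_g)$ is diagonalized, crossing of the axes means that the off-diagonal entries of $\rho(a_g)$ have the same sign. A unique diagonal conjugation then makes them equal.

The matrix $K=\rho(a_g)\rho(b_g)\rho(a_g)^{-1}\rho(b_g)^{-1}$ has entries
$$K_{11}=1+\kappa^2(1-\lambda^{-2}),\qquad K_{22}=1-\kappa^2(\lambda^2-1),\qquad K_{12}=-\mu\kappa(\lambda^2-1).$$
These equations are inverted by
$$\lambda^2=\frac{1-K_{22}}{K_{11}-1},\qquad\kappa^2=\frac{1-K_{22}}{\lambda^2-1},\qquad\mu\kappa=-\frac{K_{12}}{\lambda^2-1}.\tag{3.7}$$
If $K$ is given in $PSL(2,\mathbb R)$, its sign is fixed by $K_{11}>0$. So $(\lambda,\mu,\kappa)\mapsto K$ is a diffeomorphism onto an open subset of $G$.

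Put $m=(\rho(a_1),\rho(b_1),\dots,\rho(a_{g-1}),\rho(b_{g-1}))$. We claim:

> **(3.8)** *The map $x\mapsto(m,p_A,\epsilon_A)$ is an analytic diffeomorphism of $U$ onto an open subset of $G^{2g-2}\times(\mathbb H^2\times\mathbb R)^F$.*

Indeed, given $(m,p_A,\epsilon_A)$, we find $h_A$ from (3.5), $K$ from (3.3), the last handle from (3.7), and the boosts from (3.6). This is an analytic left inverse, defined on a neighbourhood of the image. The map is therefore an injective immersion, and both spaces have dimension $6g-6+3F$.

At $\epsilon=0$ the variables $m$ are Fricke coordinates. We regard Teichmüller space $\mathcal T$ as an open subset of $G^{2g-2}$ in this way.

## 4 The constraint algebra

### 4.1 Useful formulas

We need two identities, both valid off shell. For an arbitrary variation of the boosts, define $\omega_s$ and $u(\gamma)$ by
$$\delta\Lambda_s\,\Lambda_s^{-1}=\hat\omega_s,\qquad\delta\rho(\gamma)\,\rho(\gamma)^{-1}=\widehat{u(\gamma)}.$$
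Then $u(\gamma\gamma')=u(\gamma)+\rho(\gamma)u(\gamma')$, and
$$\omega_{s^+}-\omega_s=-\delta\alpha\;n_s,\qquad\omega_{\bar s}-\omega_s=\delta x_s\;t_s,\qquad\omega_{\gamma s}=\rho(\gamma)\omega_s+u(\gamma).\tag{4.1}$$

For an edge with chosen sides $s,s'$ we have $\rho(w_e)t_{s'}=-t_s$, so
$$\delta x_e=\langle t_e,u(w_e)\rangle-\langle t_s,\omega_s\rangle-\langle t_{s'},\omega_{s'}\rangle .$$
On the chosen sides of $A$ we have $\delta p_A=\omega_s\times p_A$. Hence $\omega_s$ equals $p_A\times\delta p_A$ up to a multiple of $p_A$, which is orthogonal to $t_s$. Multiplying by $l_e$ and summing gives the first identity:
$$\sum_el_e\,\delta x_e=\sum_el_e\langle t_e,u(w_e)\rangle-\sum_A\langle\mathbf C_A,\,p_A\times\delta p_A\rangle.\tag{4.2}$$

The second identity concerns the first sum on the right. Let $\omega^0_s$ vanish on all chosen sides, and extend it to the other sides by the last rule in (4.1). The sum then equals
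$$I(X)=\sum_e\big\langle X_{\mathrm{end}(s)}-X_{\mathrm{start}(s)},\,\omega^0_{\bar s}-\omega^0_s\big\rangle,\tag{4.3}$$
where $s$ is any lifted side of $e$.

Now let $Z$ be any assignment of vectors to vertices with $Z_{\gamma v}=\rho(\gamma)Z_v$. Summing over the sides of $\Gamma$, we find
$$I(Z)=\sum_s\langle Z_{\mathrm{end}(s)},\omega^0_{\bar s}-\omega^0_s\rangle
=\sum_s\langle Z_{\mathrm{end}(s)},\omega^0_{s^+}-\omega^0_s\rangle
=\sum_A\langle Z_A,u(c_A)\rangle .$$
For the second step, let $s$ run over the three sides ending at a vertex. Then $\bar s$ and $s^+$ both run over the three sides starting there. For the third step we evaluate on the chosen sides, where only $s_N$ contributes, with $\omega^0_{s_{N+1}}=u(c_A)$.

Two assignments $X$ with the same cocycle $\tau$ differ by such a $Z$. Therefore
$$\sum_el_e\langle t_e,u(w_e)\rangle=\mathcal B_\rho(\tau,u)+\sum_A\langle X_A,u(c_A)\rangle,\tag{4.4}$$
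where $\mathcal B_\rho$ is a bilinear form that depends only on $\rho$ and on the combinatorial choices.

### 4.2 Calculation of the algebra

By (3.8) there is, for each polygon $A$ and each constant vector $\xi$, a vector field $W_{A,\xi}$ on $U$ with $\delta p_A=\xi\times p_A$ that leaves all other coordinates fixed. We define
$$J_A(\xi)=\sum_el_e\,W_{A,\xi}(x_e),\qquad P_A(\zeta)=-\epsilon_A\langle\zeta,p_A\rangle .$$

For a function $f$ of the boosts, $\{f,J_A(\xi)\}=W_{A,\xi}f$. For two vector fields, $\{\vartheta(W),\vartheta(W')\}=-\vartheta([W,W'])$. In our coordinates it is immediate that $[W_{A,\xi},W_{B,\zeta}]=-\delta_{AB}W_{A,\xi\times\zeta}$. Hence
$$\{J_A(\xi),J_B(\zeta)\}=\delta_{AB}\,J_A(\xi\times\zeta),$$
$$\{J_A(\xi),P_B(\zeta)\}=\delta_{AB}\,\epsilon_A\langle\zeta,\xi\times p_A\rangle=\delta_{AB}\,P_A(\xi\times\zeta).$$
The $P_A$ commute among themselves because they contain no lengths.

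It remains to show that the $J_A$ are constraints. Vary $h_A$ by $\delta h_A=\hat\zeta h_A$, keep $m$ and the other $h_B$ fixed, and recompute the last handle from (3.3) and (3.7). Call the resulting cocycle $u_{A,\zeta}$. It is linear in $\zeta$ and depends otherwise only on $\rho$. Define a vector $D_A$, linear in the lengths, by
$$\langle D_A,\zeta\rangle=\sum_el_e\langle t_e,u_{A,\zeta}(w_e)\rangle.\tag{4.5}$$

Along $W_{A,\xi}$ the matrix $h_A$ is conjugated, so $\delta h_A\,h_A^{-1}=\hat\xi-h_A\hat\xi h_A^{-1}$. The cocycle of this variation is thus $u_{A,(1-h_A)\xi}$. Also, $p_A\times(\xi\times p_A)$ is the part of $\xi$ orthogonal to $p_A$, and $\mathbf C_A\perp p_A$. Formula (4.2) now gives
$$J_A(\xi)=-\langle\mathbf C_A,\xi\rangle+\langle D_A,(1-h_A)\xi\rangle.\tag{4.6}$$

The matrix $1-h_A$ is $\epsilon_A$ times an analytic function. So $J_A$ and $P_A$ are combinations of the constraints of polygon $A$ alone. Conversely $\epsilon_A=P_A(p_A)$, and (4.6) can be solved for $\mathbf C_A$.

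The six functions $J_A,P_A$ contain three independent constraints. To extract these, we use global coordinates on $\mathbb H^2$,
$$p=\Big(\sqrt{1+(q^1)^2}\,\cosh q^2,\ \sqrt{1+(q^1)^2}\,\sinh q^2,\ q^1\Big),$$
in which the area element is $dq^1dq^2$. New momenta are defined by
$$\vartheta=k_m\cdot dm+\sum_A\big(k_{A,1}\,dq_A^1+k_{A,2}\,dq^2_A-T_A\,d\epsilon_A\big).$$
This is a point transformation and hence canonical. The vector field $\partial/\partial\epsilon_A$ has cocycle $u_{A,p_A}$ and does not move the normals, so (4.2) yields
$$k_{A,i}=J_A\Big(p_A\times\frac{\partial p_A}{\partial q_A^i}\Big),\qquad T_A=-\langle D_A,p_A\rangle.\tag{4.7}$$
Conversely $J_A(\xi)=\sum_ik_{A,i}W_{A,\xi}(q_A^i)$. Thus $\epsilon_A,k_{A,1},k_{A,2}$ are an equivalent set of constraints, and they all commute.

### 4.3 Locality

The vector $D_A$ involves edges far away from $A$. This cannot be avoided if we keep the angular constraints and linearity in the lengths.

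Let $\Delta\subset\Sigma$ be a closed disc that is a union of polygons. We call $C=\sum_el_eW^e(x)$ *confined to* $\Delta$ if $W^e=0$ unless both ends of $e$ lie in the interior of $\Delta$. The coefficients may depend on all boosts. On a sufficiently fine tessellation, each $C_z^A$ is confined to a disc.

> **(4.8)** *Let $C$ be confined to a disc. Suppose that, near some solution of the angular constraints, $\{\epsilon_B,C\}=\sum_Ar_{BA}\epsilon_A$ for all $B$, with constants $r_{BA}$. Then near that solution $C$ vanishes as soon as the angular constraints hold, so it imposes no closure condition.*

To prove this, normalize the frames by keeping one frame on $\partial\Delta$ fixed. The holonomy around $\partial\Delta$ involves only boosts of edges that touch $\partial\Delta$, so the vector field $W$ annihilates it. This holonomy is also an ordered product of $\exp(\epsilon_B\hat p_B)$ over the polygons in $\Delta$, with suitable lifts $p_B$.

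By assumption $W\epsilon_B=\sum_Ar_{BA}\epsilon_A$. Expanding the product therefore gives
$$W\Big(\sum_{B\subset\Delta}\epsilon_Bp_B\Big)=O(\epsilon^2).\tag{4.9}$$
The $\epsilon_A$ are independent coordinates. So at $\epsilon=0$ we have, for each $A\subset\Delta$,
$$Wp_A+\sum_{B\subset\Delta}r_{BA}\,p_B=0 .$$

Taking the product with $p_A$ gives $\sum_{B\subset\Delta}r_{BA}\langle p_B,p_A\rangle=0$. By (3.8) each $p_B$ can be moved independently at $\epsilon=0$. This forces $r_{BA}=0$ for $B\ne A$, and then $r_{AA}=0$.

Thus $Wp_A=0$ for all $A\subset\Delta$. At $\epsilon=0$ the boosts inside $\Delta$ are, up to sign, distances between these normals. Hence all $W^e$ vanish there, which proves (4.8).

### 4.4 Summary

> **(4.10)** *Let $g\ge2$, and take any tessellation with any signs of the boosts. On the open set $T^*U\supset\mathcal C$, the functions*
> $$P_A(\zeta)=-C_\theta^A\,\langle\zeta,p_A\rangle,\qquad J_A(\xi)=-\langle\mathbf C_A,\xi\rangle+\big\langle D_A,\big(1-e^{C^A_\theta\hat p_A}\big)\xi\big\rangle$$
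> *generate the same ideal as $C^A_\theta$, $\operatorname{Re}C_z^A$ and $\operatorname{Im}C_z^A$. Identically on $T^*U$ they satisfy*
> $$\begin{aligned}\{J_A(\xi),J_B(\zeta)\}&=\delta_{AB}\,J_A(\xi\times\zeta),\\ \{J_A(\xi),P_B(\zeta)\}&=\delta_{AB}\,P_A(\xi\times\zeta),\\ \{P_A(\xi),P_B(\zeta)\}&=0.\end{aligned}$$
> *The $3F$ independent constraints $C_\theta^A,k_{A,1},k_{A,2}$ generate the same ideal and commute.*

Compared with the brackets in [4], there are no structure functions and no couplings between polygons. The form of the algebra no longer depends on the graph or on the numbering of the sides.

### 4.5 Interpretation

We now restrict to $\mathcal C$. There $h_A=1$ and $\tau(c_A)=0$, so $(\rho,\tau)$ is a Poincaré holonomy of the closed surface.

Consider first a variation of $m$ alone. It has $u(c_A)=0$, so $\omega^0$ is constant on each lifted polygon, and (4.2) gives $k_m\cdot\delta m=I(X)$. The two differences in (4.3) are now 1-cocycles on $\Gamma$ and on its dual graph. They represent $[\tau]$ and $[u]$ in $H^1(\Sigma;\mathbb R^{2,1}_\rho)$, and $I(X)$ is their intersection pairing.

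This pairing is non-degenerate, and $\delta m\mapsto[u]$ is an isomorphism from $T_m\mathcal T$ to $H^1$ [13]. Therefore $(m,k_m)\in T^*\mathcal T$ is equivalent to the holonomy $(\rho,[\tau])$, through a correspondence that does not depend on the graph. Related on-shell formulas for weighted geodesic graphs appear in [15, 16].

Next, define a point $O_A$ by $\langle O_A,\zeta\rangle=-\mathcal B_\rho(\tau,u_{A,\zeta})$. For a given graph it depends only on $(\rho,\tau)$. By (4.4) we have $D_A=X_A-O_A$, so by (4.7) polygon $A$ lies in the plane
$$\Pi_A=\{X:\ -\langle X-O_A,p_A\rangle=T_A\}.$$
The three normals at a vertex are linearly independent (appendix A). Each vertex is thus the intersection point of three planes, and the holonomy together with the planes $\Pi_A$ determines all lengths.

All constraint flows on $\mathcal C$ preserve $(m,k_m)$, so we can keep $\rho$, $\tau$ and the $O_A$ fixed along them. The flow of $J_A(\xi)$ has $\dot p_A=\xi\times p_A$ and $\dot T_A=0$. The flow of $P_A(\zeta)$ has $\dot p_A=0$ and $\dot T_A=-\langle\zeta,p_A\rangle$. For the original closure constraint we expand (4.6):
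$$-\langle\mathbf C_A,\xi\rangle=J_A(\xi)-P_A(\xi\times D_A)+O(\epsilon_A^2).$$
Inserting $D_A=X_A-O_A$ and (3.5), we obtain:

> **(4.11)** *On $\mathcal C$, the constraints of polygon $A$ fix the holonomy and the planes of all other polygons. They act on boosts and lengths by moving $\Pi_A$ along the following Killing fields.*
>
> | constraint | Killing field |
> |---|---|
> | $P_A(\zeta)$ | $\zeta$ |
> | $J_A(\xi)$ | $\xi\times(X-O_A)$ |
> | $C^A_\theta$ | $p_A$ |
> | $\operatorname{Re}C^A_z$ | $-t_{s_0}\times(X-X_A)$ |
> | $\operatorname{Im}C^A_z$ | $\nu_{s_0}\times(X-X_A)$ |
>
> *The gauge orbits are the connected components of the sets of constant holonomy.*

This proves 't Hooft's proposal. It also shows that $C_z$ tilts the polygon about the corner where the numbering of the sides starts, which accounts for the special role of that corner in [4].

### 4.6 Comparing for consistency

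We can test these results against the brackets of [4]. Suppose that $C_z^A$ is confined to a disc, and let $A'$ be the neighbour of $A$ across side $N$. To first order in $\epsilon_A$, and in our signs, those brackets give
$$\{C_\theta^A,\operatorname{Re}C_z^A\}=-\epsilon_A\coth x_N,\qquad\{C_\theta^{A'},\operatorname{Re}C_z^A\}=\frac{\epsilon_A}{\sinh x_N},$$
and zero for the other polygons.

The derivation of (4.9) needs only $W\epsilon_B=O(\epsilon)$, so it applies here. By (4.11) we have $Wp_A=-\nu_{s_0}$. Equation (4.9) therefore requires
$$-\nu_{s_0}-p_A\coth x_N+\frac{p_{A'}}{\sinh x_N}=0 .$$
This holds, since $p_{A'}=p_A\cosh x_N+\nu_{s_0}\sinh x_N$.

## 5 Transitions

We now impose $l_e\ge0$. We call a tessellated Cauchy surface *expanding* if all $x_e>0$. Every OPT is expanding or the time reverse of an expanding one [5].

By a *transition* we mean a change of graph that leaves the surface itself unchanged, so that only edges of zero length and polygons of zero area are involved.

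The exchange transition between expanding tessellations replaces one diagonal of a dual quadrilateral by the other. It does not change $(m,p_A,\epsilon_A)$. The remaining boosts are the same functions of these coordinates before and after, and the exchanged edge has zero length. So $\vartheta$ is also unchanged. In the new canonical coordinates the exchange transition is therefore the identity.

### 5.1 Slices of a given space-time

We use the following results of Mess [17] and Bonsante [18]. For each Fuchsian $\rho$ and cocycle $\tau$ there is an open convex set $\Omega\subset\mathbb R^{2,1}$, equal to its own future, on which $\gamma\cdot X=\rho(\gamma)X+\tau(\gamma)$ acts freely and properly. Up to time reversal, the quotients $M=\Omega/\pi_1(\Sigma)$ are exactly the maximal globally hyperbolic flat space-times with Cauchy surface $\Sigma$. They are classified by their holonomy. Moreover:

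- The function $-\langle X,p\rangle$ is bounded below on $\Omega$ by a constant $-c$, locally uniformly in $p\in\mathbb H^2$.
- The cosmological time $f_{\cos}:M\to(0,\infty)$ is proper, and it runs from $0$ to $\infty$ along every inextendible causal curve.
- Each $X\in\Omega$ can be written as $r+f_{\cos}(X)\,n$, with $r\in\partial\Omega$ and $n\in\mathbb H^2$ continuous in $X$.

Together these give the estimate
$$-\langle\gamma\cdot X,p\rangle\ \ge\ -c+f_{\cos}(X)\cosh d(\rho(\gamma)n,p).\tag{5.1}$$
Hence
$$f_p(X)=\min_{\gamma\in\pi_1(\Sigma)}\big(-\langle\gamma\cdot X,p\rangle\big)$$
is locally a minimum of finitely many affine functions. It descends to $M$, increases strictly along future causal curves, and satisfies $f_p\ge f_{\cos}-c$.

Given planes $\Pi_A=\{-\langle X,p_A\rangle=\sigma_A\}$, put
$$f=\min_A\,(f_{p_A}-\sigma_A).\tag{5.2}$$
Suppose that $f\le0$ on some compact Cauchy surface. Then every inextendible causal curve meets $\{f=0\}$ exactly once, between that surface and a fixed level of $f_{\cos}$. So $\{f=0\}$ is a compact Cauchy surface.

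Its lift bounds a convex, locally polyhedral set. Each plane contributes at most one face. This face is compact, because by (5.1) it meets only finitely many translates of a compact fundamental set.

The normals of the faces at a vertex are the corners of a convex polygon in $\mathbb H^2$. If there are more than three, we triangulate this polygon, which inserts edges of zero length. We obtain an expanding tessellation with holonomy $(\rho,\tau)$.

Conversely, every expanding tessellation of $M$ has the form $\{f=0\}$. Its lift meets each line parallel to $\mathbf e_0$ once, so it is the graph of a piecewise affine function on $\mathbb R^2$. This function is convex across every edge. It is therefore convex, and equal to the maximum of its affine pieces.

### 5.2 Gauge equivalence

> **(5.3)** *For every $M$ as above, every $p\in\mathbb H^2$ and all sufficiently large $\sigma$, the surface $\{f_p=\sigma\}$ is an OPT. Any two expanding tessellations of $M$ are connected by finitely many gauge flows and transitions.*

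The first part is the construction above with a single plane, where $\sigma$ exceeds the maximum of $f_p$ on a compact Cauchy surface.

For the second part, start with any expanding tessellation $S$ and increase $\sigma_1$ in (5.2). The condition $f\le0$ on $S$ is preserved. Choose a level of $f_{\cos}$, to the future of $S$, beyond which $f_{p_A}>\sigma_A$ for all $A\ne1$. The function $f_{p_1}$ is bounded on the compact region between $S$ and this level. Once $\sigma_1$ exceeds that bound, the surface is the OPT $\{f_{p_1}=\sigma_1\}$.

It remains to connect two OPTs $(p,\sigma)$ and $(p',\sigma')$. We first increase $\sigma$, then move $p$ to $p'$ along a geodesic, and finally decrease to $\sigma'$. The middle step is allowed when $\sigma$ is large, because $f_{p''}$ is bounded on a compact Cauchy surface, uniformly for $p''$ on the geodesic segment.

Along each of these paths the planes depend analytically on a parameter in a compact interval, and the surfaces stay in a compact part of $M$. By (5.1), the faces in the planes $\Pi_A$ stay inside one convex polytope in $\Omega$, on which only finitely many planes compete in the minimum. The combinatorics of these faces is then decided by the signs of finitely many determinants, each analytic in the parameter. So the graph changes only finitely often.

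Each change is a transition. Between changes, the data follow a smooth path in $\mathcal C$ with constant holonomy, which is a gauge flow by (4.11). This proves (5.3).

The first part of (5.3) is the conjecture of [5]. Work towards it is mentioned in [6], and equivariant convex surfaces with a single face also arise from the Minkowski problem solved in [19]. The second part answers the question of [4] for convex tessellations. The gauge transformation to an OPT is simply the flow of one angular constraint.

Combining (5.3) with section 4.5, *the expanding tessellations modulo gauge flows and transitions form exactly $T^*\mathcal T$.* Neither $l_e\ge0$ nor the triangle inequalities remove any point of this space.

## 6 Quantization

### 6.1 Constraints in quantization

Let $Y=\mathcal T\times(\mathbb H^2\times\mathbb R)^F$. Near $\mathcal C$, the phase space of each tessellation with $F$ polygons is an open subset of $T^*Y$, and the constraints $J_A,P_A$ extend to all of $T^*Y$. By (5.3), this extension has the same reduced phase space as the expanding sector of the model. We quantize $T^*Y$.

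Take $\mathcal H=L^2(Y)$, with the Weil–Petersson measure $dm$ on $\mathcal T$ and the measure $dq^1dq^2d\epsilon$ for each polygon. Each copy of the Poincaré group acts unitarily on its own variables by
$$\big((\Lambda,\zeta)\,\psi\big)(p,\epsilon)=e^{i\epsilon\langle\zeta,p\rangle/\hbar}\,\psi(\Lambda^{-1}p,\epsilon).$$
The self-adjoint generators are
$$\hat J_A(\xi)=-i\hbar\,W_{A,\xi},\qquad\hat P_A(\zeta)=-\epsilon_A\langle\zeta,p_A\rangle .$$
On $C_c^\infty(Y)$ their commutators are exactly $i\hbar$ times the brackets (4.10), so there is no anomaly.

Let a distribution $\Psi$ be annihilated by all these operators. The equation $\hat P_A(\mathbf e_0)\Psi=0$ is equivalent to $\epsilon_A\Psi=0$. The equations $\hat J_A(\xi)\Psi=0$ say that $\Psi$ does not depend on $p_A$. The general solution is thus
$$\Psi=\psi(m)\prod_A\delta(\epsilon_A).$$

The inner product follows from group averaging [20] over the group $\mathbb R^{3F}$ generated by the abelian constraints. This group acts by translations in $q_A$ and by phases linear in $\epsilon_A$. For $\phi,\phi'\in C^\infty_c(Y)$ the average converges and equals, up to a constant,
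$$\int_{\mathcal T}\overline{\psi(m)}\,\psi'(m)\,dm,\qquad\psi(m)=\int\phi(m,q,\epsilon=0)\prod_Adq_A^1dq_A^2 ,$$
with $\psi'$ defined likewise.

The physical Hilbert space is therefore $L^2(\mathcal T)$, for every graph and every number of polygons. This is Witten's Hilbert space [21], obtained here by Dirac quantization of the polygon constraints.

### 6.2 The triangle inequalities

Fix the normals $p_A$ and put $\epsilon=0$. By (3.6), each $|x_e|$ is then a function on $\mathcal T$, namely a distance between two points of $\mathbb H^2$. These functions act on $L^2(\mathcal T)$ as commuting self-adjoint operators, and their joint spectrum obeys all triangle inequalities.

The conflict with the Stone–von Neumann theorem found in [4] does not arise, because we do not require self-adjoint operators conjugate to the individual boosts.

### 6.3 Time

The clock of polygon $A$ is $\hat T_A=i\hbar\,\partial/\partial\epsilon_A$, which has spectrum $\mathbb R$ on $\mathcal H$. The boosts depend on $\epsilon_A$ only through $h_A$, so we could instead take $\epsilon_A\in\mathbb R/2\pi\mathbb Z$, in the spirit of [2], with the constraint $e^{i\epsilon_A}=1$. The spectrum of $\hat T_A$ would then be $\hbar\mathbb Z$.

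The solutions and their inner product are the same in both cases, since only $\epsilon_A=0$ enters. In this quantization, discreteness of the polygon time thus has no effect on the physical states. This makes an objection of Waelbroeck and Zapata [7] precise. Gauge-invariant space-like and time-like distances have been quantized on the reduced phase space in [22], where their spectra were found to be continuous.

## 7 Conclusions

The failure of the polygon constraints to form a Lie algebra comes from the choice of generators. If the closure constraint is written in a frame fixed by one handle, and corrected by a multiple of the angular constraint of the same polygon, the algebra becomes a direct sum of Poincaré algebras. The correction is necessarily non-local. On shell the constraints move the planes of the polygons, and together with transitions they connect all expanding tessellations of a space-time. This leads to a Dirac quantization without anomaly.

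Our results assume $g\ge2$, no particles and non-degenerate vertices. The algebra is established on $T^*U$, and we make no claim for off-shell boosts outside $U$. Statements (4.10) and (4.11) include vertices with mixed signs, whereas the gauge equivalence (5.3) does not. We have not imposed invariance under the mapping class group, nor constructed positive operators for individual edge lengths.

## A The dual graph

At a vertex, let $\tilde\alpha_a,\tilde\alpha_b,\tilde\alpha_c$ be the angles of the hyperbolic triangle with sides $|x_a|,|x_b|,|x_c|$. The polygon angles are as follows [5].

- If the three boosts have the same sign, then $\alpha=\pi-\tilde\alpha$ for all three angles.
- If the sign of $x_c$ differs from the other two, then $\alpha_c=\pi+\tilde\alpha_c$, $\alpha_a=\tilde\alpha_a$ and $\alpha_b=\tilde\alpha_b$.

Since $L(-x)=R(\pi)L(x)R(\pi)$, relation (3.1) says in both cases that a walk around this triangle closes.

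The three normals at the vertex form such a triangle in $\mathbb H^2$. Taken in counterclockwise order, their determinant is, by (3.4),
$$\sinh x_a\,\sinh x_b\,\sin\alpha_c\ne0 .$$
It is positive in the first case and negative in the second. The area of the triangle is $\pi-\tilde\alpha_a-\tilde\alpha_b-\tilde\alpha_c$, so in both cases its signed area equals $\alpha_a+\alpha_b+\alpha_c-2\pi$.

We sum over the $V$ vertices, using (3.2) and $F-V/2=2-2g$. The total signed area is
$$\pi V-2\pi F-\sum_A\epsilon_A=4\pi(g-1)-\sum_A\epsilon_A .$$

If all $\epsilon_A$ vanish, then $\rho$ is a representation of $\pi_1(\Sigma)$. The triangles define an equivariant map from the universal cover of $\Sigma$ to $\mathbb H^2$, with signed area $4\pi(g-1)$ per fundamental domain. So the Euler number of $\rho$ has absolute value $2g-2$. By Goldman's theorem [14], such a representation is discrete and faithful, that is, Fuchsian.

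The curves $a_g$ and $b_g$ cross once, so the axes of $\rho(a_g)$ and $\rho(b_g)$ cross. This is the property used in section 3.3.
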